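# All bound states of a class of spherically symmetric potentials from their quasi-exact solutions

Claude

*Autonomous unpublished manuscript*

**Abstract**

The non-polynomial, screened Coulomb, singular integer power and singular anharmonic potentials share a hidden $sl(2)$ algebra. It yields a bound state only when a certain real parameter is an integer and the couplings satisfy a constraint. We remove both restrictions. For arbitrary couplings, every bound state and its quantization condition are limits of explicit linear combinations of the quasi-exact ones. With $N$ terms the error is $O(e^{-N^\theta})$, for any prescribed $\theta<1/2$. We also prove a converse: at a fixed value of the parameter, the quantization condition of a level is algebraic only in the known quasi-exact or unscreened cases.

## 1. Introduction

Spectral problems are commonly sorted by how much of the spectrum algebra can reach. It reaches every level of an exactly solvable model and finitely many levels of a quasi-exactly solvable (QES) model [1,2]. The usual source of quasi-exact solvability is a representation of $sl(2)$ with a parameter $\nu$, which has a finite-dimensional invariant subspace when $\nu$ is a non-negative integer $n$.

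Panahi and Baradaran [3] treated four radial potentials in this way. They obtained an energy formula for each $n$, valid when the couplings annihilate a determinant of order $n+1$. Agboola and Zhang [4] had solved the same basic equation by the Bethe ansatz. Later work developed constraint polynomials [5], Liouvillian solutions [6] and more general invariant monomial spaces [7]. For the four potentials, such solutions occupy a set of couplings of measure zero.

Elsewhere the spectrum can be characterized through continued fractions [8] or Heun connection formulas [9], which are not built from the quasi-exact solutions. The work closest to ours is that of Fernández [10]. He observed that interpolation between quasi-exact points gives reasonably accurate eigenvalues, and tested Lagrange interpolation on the truncated Coulomb potential. We know of no convergence theorem for such a procedure, and of no version that reaches couplings with no quasi-exact points nearby.

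Here we prove two results for all four models at once.

* **Theorem 1** expresses every level and its eigenfunction, for all real $\nu$ and all couplings, through the eigenvalues and eigenvectors of the finite $sl(2)$ matrices. The weights are elementary and are the same for the four models.
* **Theorem 2** finds all $\nu$ for which a level is an algebraic function of the coupling. Unlike the classification of Liouvillian solutions, it assumes nothing about the form of the wavefunction.

Section 2 recalls the algebraization, and Section 3 reduces the models to one equation. Section 4 derives the two theorems and applies them to each potential. The last section states their scope and limits.

## 2. The $sl(2)$ algebraization and its quasi-exact sector

Our basic equation is

$$(H+q)\varphi=0,\qquad H=x(x+a)\frac{d^2}{dx^2}+(c+bx-x^2)\frac{d}{dx}+\nu x,\qquad x>0, \tag{1}$$

with $\nu$ real. We write its coefficients in terms of a coupling $g>0$:

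$$\begin{aligned}&\text{type I:}&&a=g,\quad c=Ag,\quad b=A+B-g&&(A\ge1,\ B\in\mathbb R),\\&\text{type II:}&&a=0,\quad c=g^2/16,\quad b=m+1-\nu&&(m\in\mathbb R).\end{aligned} \tag{2}$$

The constants $A,B,m$ are held fixed when $\nu$ and $g$ vary, and are omitted from the notation. With the generators

$$J^+=-x^2\frac{d}{dx}+\nu x,\qquad J^0=x\frac{d}{dx}-\frac\nu2,\qquad J^-=\frac{d}{dx},$$

one has

$$H=-J^+J^-+aJ^0J^-+J^++(\nu+b)J^0+\Big(c+\frac{a\nu}2\Big)J^-+\frac{\nu(\nu+b)}2 .$$

We call a non-zero solution of (1) *bound* if it is bounded at the origin and grows at most like a power at infinity. Bound solutions are the eigenfunctions of a Sturm–Liouville operator with compact resolvent, written out in Section 4. They therefore occur at simple eigenvalues

$$q_0(\nu,g)<q_1(\nu,g)<\cdots,$$

and the one belonging to $q_k$ has exactly $k$ positive zeros [11].

For $\nu=n\in\{0,1,\dots\}$, the operator $H$ preserves the polynomials $\varphi=\sum_{j=0}^nf_jx^j$. Equation (1) becomes

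$$(j+1)(c+aj)f_{j+1}+\big[q+j(j-1+b)\big]f_j+(n-j+1)f_{j-1}=0, \tag{3}$$

with $f_{-1}=f_{n+1}=0$. The determinant of this system is $\Delta_n(q;g)=D_n$, where $D_{-1}=1$, $D_0=q$ and

$$D_j=\big[q+j(j-1+b)\big]D_{j-1}-j(n-j+1)\big[c+a(j-1)\big]D_{j-2}. \tag{4}$$

This is the determinant of Ref. [3].

The products of opposite off-diagonal entries are positive, so $\Delta_n$ has $n+1$ distinct real roots. Each gives a bound solution with at most $n$ positive zeros, and distinct eigenvalues have distinct numbers of zeros. This standard argument [2] shows that

$$\Delta_n(q;g)=\prod_{k=0}^n\big(q-q_k(n,g)\big). \tag{5}$$

Thus, for $n\ge k$, the number $q_k(n,g)$ is the $(k+1)$-th smallest root of an explicit polynomial. Its eigenfunction is given by (3).

## 3. The four models and their reduction to the basic equation

In each case we start from

$$-\tfrac12\psi''+\Big[\frac{l(l+1)}{2r^2}+V(r)\Big]\psi=E\psi,\qquad l=0,1,\dots$$

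The substitutions below are those of Refs. [3,4], rescaled. They map bound states with $k$ nodes to bound solutions of (1) with $k$ positive zeros, and conversely.

### 3.1. Non-polynomial potential

Let $V=r^2+\alpha r^2/(1+\beta r^2)$ with $\beta>0$. Setting $x=\sqrt2\,r^2$ and $\psi=r^{l+1}(x+g)e^{-x/2}\varphi$ gives type I with $A=l+\frac32$, $B=2$ and

$$g=\frac{\sqrt2}\beta,\qquad \nu=\frac{E-\alpha/\beta}{2\sqrt2}-\frac A2-1,\qquad q=A+g(\nu+1)+\frac{\alpha}{2\beta^2}. \tag{6}$$

### 3.2. Screened Coulomb potential

Let $V=\gamma/r+\delta/(r+\kappa)$ with $\kappa>0$ and $\gamma+\delta<0$, and put $K=\sqrt{-2E}$. Setting $x=2Kr$ and $\psi=r^{l+1}(x+g)e^{-x/2}\varphi$ gives type I with $A=2l+2$, $B=2$ and

$$g=2\kappa K,\qquad \nu=-\frac{\gamma+\delta}K-l-2,\qquad q=A+g(\nu+1)+2\kappa\delta. \tag{7}$$

### 3.3. Singular integer power potential

Let $V=\lambda/r+\mu/r^2+\xi/r^3+\tau/r^4$ with $\lambda<0<\tau$. Setting $x=2Kr$ and $\psi=r^{b/2}e^{-(x+c/x)/2}\varphi$ gives type II with $b=2+2\xi/\sqrt{2\tau}$ and

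$$c=4K\sqrt{2\tau},\qquad \nu=-\frac\lambda K-\frac b2,\qquad q=\frac{b(b-2)}4-\frac c2-l(l+1)-2\mu. \tag{8}$$

### 3.4. Singular anharmonic potential

Let $V=\omega r^2+\varepsilon/r^2+\sigma/r^4+\chi/r^6$ with $\omega,\chi>0$. Setting $x=\sqrt{2\omega}\,r^2$ and $\psi=r^{b-1/2}e^{-(x+c/x)/2}\varphi$ gives type II with $b=2+\sigma/\sqrt{2\chi}$ and

$$c=2\sqrt{\omega\chi},\qquad \nu=\frac{E}{2\sqrt{2\omega}}-\frac b2,\qquad q=\frac{(b-1)^2-(l+\frac12)^2}4-\frac{\varepsilon+c}2. \tag{9}$$

## 4. Solution of the basic equation for arbitrary couplings

Throughout this section the node number $k$ is fixed.

**A common self-adjoint form.** For type I, put

$$\rho=\sqrt x,\qquad u=(x+g)^{(B-1)/2}e^{-x/2}\varphi,\qquad \mathcal H=L^2\big((0,\infty),\rho^{2A-1}d\rho\big). \tag{10}$$

For type II, put

$$\rho=\sqrt x-\sqrt{c/x},\qquad u=(\rho^2+g)^{-1/4}x^{(b-1)/2}e^{-(x+c/x)/2}\varphi,\qquad \mathcal H=L^2(\mathbb R,d\rho). \tag{11}$$

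We use the constants of Table 1, and set $m=0$ for type I.

**Table 1.** Constants of the self-adjoint form.

| Type | $M$ | $\Gamma$ | $d$ |
|---|---|---|---|
| I | $\nu+\frac{A+B}2$ | $\frac{B-1}2$ | $\frac{A(B-1-g)}2$ |
| II | $\frac{\nu+1}2$ | $\frac14$ | $\frac{(m-\nu)^2-(\nu+1)g}4-\frac18$ |

For type I, substitution in (1) gives

$$-x^{1-A}\big(x^A(x+g)u_x\big)_x+\Big[\frac{x(x+g)}4-Mx+\frac{\Gamma^2x}{x+g}+d\Big]u=qu .$$

For type II, first set $x=\frac g4e^t$ and $v=(\rho^2+g)^{1/4}u$. Then

$$-v_{tt}+\Big[\frac{g^2}{16}\sinh^2t-\frac{(\nu+1)g}4\cosh t-\frac{mg}4\sinh t+\frac{(m-\nu)^2}4\Big]v=qv .$$

Here $\rho=\sqrt g\sinh(t/2)$. On passing from $v$ to $u$, the operator $-\partial_t^2$ becomes

$$-\tfrac14\partial_\rho(\rho^2+g)\partial_\rho+\frac{\rho^2}{16(\rho^2+g)}-\frac18 .$$

In both cases, therefore, $q-d$ is an eigenvalue of the quadratic form

$$h[u]=g\,h_0[u]+h_1[u]+\int U|u|^2, \tag{12}$$

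where the integrals use the measure of $\mathcal H$ and

$$h_0[u]=\frac14\int\big(|u'|^2+\rho^2|u|^2\big),\qquad h_1[u]=\frac14\int\rho^2\big(|u'|^2+\rho^2|u|^2\big),$$

$$U=-M\rho^2+\frac{\Gamma^2\rho^2}{\rho^2+g}-\frac m2\,\rho\sqrt{\rho^2+g}.$$

The form $h_0$ is a harmonic oscillator. Its domain is compactly embedded in $\mathcal H$, and its eigenvalues $0<e_0<e_1<\cdots$ are simple.

Let $\mathcal Q$ be the space on which $h_0$ and $h_1$ are both finite. Smooth functions with compact support in the open interval are dense in $\mathcal Q$ and in the domain of $h_0$; for type I this uses $A\ge1$. Since $U=O(1+\rho^2)$, it is form-bounded with relative bound zero. So $h$ is closed on $\mathcal Q$ and has compact resolvent.

At each endpoint the bound behaviour has finite form and the second solution does not. Hence the eigenvalues of $h$ are exactly $q_j-d$. We write $P_k(\nu,g)$ for the orthogonal projection in $\mathcal H$ onto the eigenfunction with $k$ nodes.

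The form (12) depends holomorphically on $(\nu,g,m)$ and has a fixed domain. A simple isolated eigenvalue of such a family is locally holomorphic, and so is its projection [12, Ch. VII]. Thus $q_k$ and $P_k$ extend holomorphically to a neighbourhood of each real point with $g>0$.

**Continuation to large complex couplings.** Fix $\Theta'\in(\pi/2,\pi)$. We show that, for some $R,\delta_0>0$, the functions $q_k$ and $P_k$ extend holomorphically to

$$\mathcal D=\{(\nu,g)\in\mathbb C^2:\ |g|>R,\ |\arg g|<\Theta',\ |\nu|<\delta_0|g|\}$$

and satisfy there

$$|q_k|\le C(1+|g|)^2,\qquad \|P_k\|\le C. \tag{13}$$

The constants are uniform for bounded real $m$. The argument is modelled on Simon's treatment of the quartic oscillator [13].

We use repeatedly the elementary inequality

$$|X+t|\ge\max(X,|t|)\sin\Theta\qquad(X\ge0,\ |\arg t|\le\Theta,\ \pi/2<\Theta<\pi). \tag{14}$$

For $|g|\ge1$ and $|\arg g|<\Theta'$ it gives

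$$|U/g|\le C\big(|\nu/g|+|g|^{-1/2}\big)(1+\rho^2). \tag{15}$$

Also $\int(1+\rho^2)|u|^2\le Ch_0[u]$. For large $R$ and small $\delta_0$ it follows that

$$\operatorname{Re}\Big(e^{\frac i2\arg g}\,\frac{h[u]}g\Big)\ge\frac12\cos\frac{\Theta'}2\,\Big(h_0[u]+\frac{h_1[u]}{|g|}\Big). \tag{16}$$

By the Lax–Milgram lemma, the operator of $h/g$ has an inverse $G(\nu,g)$, which is holomorphic on $\mathcal D$. Let $G_0$ be the inverse of the operator of $h_0$. We claim that

$$\|G-G_0\|\to0\quad\text{as }|g|\to\infty,\ \ \nu/g\to0,\ \ |\arg g|<\Theta'. \tag{17}$$

Suppose not. Then there are parameters $(\nu_j,g_j)$ tending to this limit and unit vectors $f_j$ such that $\|(G_j-G_0)f_j\|$ stays away from zero. Put $u_j=G_jf_j$. By (16), $h_0[u_j]+h_1[u_j]/|g_j|$ is bounded.

Along a subsequence, $f_j\to f$ weakly in $\mathcal H$, and $u_j\to u$ weakly in the domain of $h_0$ and hence strongly in $\mathcal H$. For $v\in\mathcal Q$,

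$$\Big|\frac{h_1(u_j,v)}{g_j}\Big|\le\Big(\frac{h_1[u_j]}{|g_j|}\Big)^{1/2}\Big(\frac{h_1[v]}{|g_j|}\Big)^{1/2}\to0 .$$

The term containing $U/g_j$ tends to zero by (15). Thus $h_0(u,v)=(f,v)$ for all $v\in\mathcal Q$, which means $u=G_0f$. Since $G_0$ is compact, $G_0f_j\to G_0f$ as well. This contradiction proves (17).

Now take a small circle around $1/e_k$, enlarge $R$ and decrease $\delta_0$. By (17), throughout $\mathcal D$ the circle encloses exactly one eigenvalue of $G$, which is simple, and the resolvent is uniformly bounded on the circle. This eigenvalue and its Riesz projection are therefore holomorphic and bounded. At real points $G$ is positive, and the min–max principle identifies the eigenvalue as $g/(q_k-d)$. This gives the extension and the bounds (13).

**A path from given couplings to the quasi-exact ones.** Let the real point $(\nu,g)$ range over a box $|\nu|\le\nu_1$, $0<g_1\le g\le g_2$. Fix $p\in(\frac12,1)$, put $\Theta=\pi/(2p)$, and choose $\Theta'\in(\Theta,\pi)$. We may assume $R>g_2$ and $\delta_0R>\nu_1+2$.

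By compactness, $q_k$ and $P_k$ are holomorphic and bounded on a product $\mathcal T$ of two thin open complex rectangles around $[-\nu_1,\nu_1]$ and $[g_1,R+1]$. The set $\mathcal T\cap\mathcal D$ is connected and contains a real open set. So the two extensions agree, and (13) holds on $\mathcal T\cup\mathcal D$.

For large $L$, put $\eta=e^{-L^2}$ and define

$$g(s)=g+Ls+\frac1L\log\Big(1+\frac s{2\eta}\Big). \tag{18}$$

The logarithm carries the coupling along the real axis into $\mathcal D$ while $s$ is still small. The linear term then keeps it there. Precisely, with $t=s+\eta$, we claim that for all large $L$

$$(\nu+s,\,g(s))\in\mathcal T\cup\mathcal D\quad\text{whenever }t=0\text{ or }|\arg t|\le\Theta. \tag{19}$$

The last term of (18) is $\Lambda=L^{-1}\log\frac{t+\eta}{2\eta}$. By (14),

$$|\operatorname{Im}\Lambda|\le\frac\pi L,\qquad \operatorname{Re}\Lambda\ge\frac1L\ln\frac{\max(\eta,|t|)\sin\Theta}{2\eta}. \tag{20}$$

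Hence, uniformly in $t$ as $L\to\infty$,

$$g(s)=X+Lt+o(1),\qquad X=g+\max(\operatorname{Re}\Lambda,0)\ge g .$$

There are two cases.

* If $|t|\le L^{-2}$, then $(\nu+s,g(s))=(\nu,X)+o(1)$. This point lies in $\mathcal T$ when $X\le R+1$ and in $\mathcal D$ otherwise.
* If $|t|>L^{-2}$, then (20) gives $X\ge L/2$. By (14), $|X+Lt|\ge\frac L3(1+|t|)\sin\Theta$, and clearly $|\arg(X+Lt)|\le\Theta$. Since $|\nu+s|\le\nu_1+1+|t|$, the point lies in $\mathcal D$ for large $L$.

This proves (19). Equations (18) and (20) also give $|g(s)|\le CL(1+|t|)$.

**Interpolation along the path.** The variable $z=(s+\eta)^p$ maps the sector in (19) onto the half-plane $\operatorname{Re}z\ge0$. Let $F(z)$ be either $q_k$ or $P_k$, evaluated at $(\nu+s,g(s))$. Then $F$ is continuous on the half-plane and holomorphic inside it. Since $1/p<2$, (13) gives

$$\|F(z)\|\le CL^2(1+|z|)^4. \tag{21}$$

The given couplings correspond to $s=0$, and the quasi-exact ones to $s=n-\nu$. Fix an integer $n_0\ge\max(k,\nu+1)$ and let $n$ run over $n_0,\dots,n_0+N-1$. Set

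$$L=(\ln N)^{1/4},\qquad \eta=e^{-L^2},\qquad z_*=\eta^p,\qquad z_n=(n-\nu+\eta)^p,$$

$$g_n=g+L(n-\nu)+\frac1L\ln\Big(1+\frac{n-\nu}{2\eta}\Big). \tag{22}$$

We use the classical method of interpolation with a Blaschke product [14]. Let $\Pi(z)=\prod_n\frac{z-z_n}{z+z_n}$, and apply the residue theorem in the right half-plane to

$$\frac{F(z)}{(1+z)^5\,\Pi(z)\,(z-z_*)} .$$

Large semicircles contribute nothing, by (21). Since $|\Pi|=1$ on the imaginary axis, we obtain

$$\Big\|F(z_*)-\sum_nw_nF(z_n)\Big\|\le\frac{(1+z_*)^5|\Pi(z_*)|}{2\pi}\int_{-\infty}^\infty\frac{\|F(iy)\|\,dy}{|1+iy|^5\,|iy-z_*|},$$

where

$$w_n=\Big(\frac{1+z_*}{1+z_n}\Big)^5\frac{2z_n}{z_n+z_*}\prod_{j\ne n}\frac{(z_j-z_*)(z_j+z_n)}{(z_j+z_*)(z_j-z_n)}. \tag{23}$$

Since $z_*<1$, we have $|iy-z_*|\ge z_*(1+|y|)/2$. The integral is therefore at most $CL^2/z_*$. The inequality $(1-x)/(1+x)\le e^{-2x}$ for $0\le x<1$ gives

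$$|\Pi(z_*)|\le\exp\Big(-2z_*\sum_n\frac1{z_n}\Big)\le\exp\big(-2z_*N(N+C)^{-p}\big).$$

Finally, $z_*=e^{-p\sqrt{\ln N}}=N^{-o(1)}$. We have proved the following.

**Theorem 1.** *Let $k\ge0$, $\nu\in\mathbb R$, $g>0$, $\frac12<p<1$ and $0<\theta<1-p$. Fix an integer $n_0\ge\max(k,\nu+1)$, and define $g_n$ and $w_n$ by (22) and (23). For both types of equation (1), as $N\to\infty$,*

$$q_k(\nu,g)=\sum_{n=n_0}^{n_0+N-1}w_n\,q_k(n,g_n)+O\big(e^{-N^\theta}\big), \tag{24}$$

$$P_k(\nu,g)=\sum_{n=n_0}^{n_0+N-1}w_n\,P_k(n,g_n)+O\big(e^{-N^\theta}\big). \tag{25}$$

*Here $q_k(n,g_n)$ is the $(k+1)$-th smallest root of $\Delta_n(q;g_n)$, and (25) holds in operator norm. For fixed $n_0$, the errors are uniform on compact sets of $(\nu,g,m)$ with $g>0$ and $\nu\le n_0-1$.*

Apply (25) to any vector not orthogonal to the required state. The result expresses that state as a limit of finite combinations of the polynomials (3), each multiplied by its elementary factor from (10) or (11) and written in the variable $\rho$.

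**The algebraic levels.** We next ask when the limit in (24) can be replaced by a polynomial constraint. Fix $\nu$, and suppose that a non-zero polynomial in $(g,q)$ vanishes at $q=q_k(\nu,g)$ for $g$ in some interval. By analyticity it does so for all $g>0$. For large $g$, the function $q_k$ is then a convergent Laurent series in $g^{-1/N_0}$, for some integer $N_0\ge1$.

Put $\zeta=x/g$ and

$$y=x^{A/2}(x+g)^{B/2}e^{-x/2}\varphi\quad\text{(type I)},\qquad y=x^{b/2}e^{-(x+c/x)/2}\varphi\quad\text{(type II)}.$$

Then $y_{\zeta\zeta}=Qy$, where $Q$ is rational in $\zeta$ and polynomial in $(g,q)$. For type I, the finite singular points are $0$ and $-1$. They are regular, with exponents $\{A/2,1-A/2\}$ and $\{B/2,1-B/2\}$. For type II, the only finite singular point is $0$. Let $T$ be the monodromy along $|\zeta|=2$. Wronskians are constant, so $\det T=1$.

We use the standard theory of an irregular point of rank one [15, Ch. 7]. There is a unique solution

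$$y_\infty=x^{\nu_\infty}e^{-x/2}\big(1+O(1/x)\big),$$

where $\nu_\infty=\nu+(A+B)/2$ for type I and $\nu_\infty=\nu+b/2$ for type II. The estimate holds on closed subsectors of $|\arg x|<3\pi/2$. At fixed $x$ with $|x|>|g|$, this solution is single-valued and holomorphic in $(g,q)$. The estimate is locally uniform in these parameters and can be differentiated.

At fixed $\zeta$ and $q$, the circuit $g\to ge^{2\pi i}$ therefore replaces $y_\infty$ by $Ty_\infty$. Let $y_0$ be the recessive solution at the origin.

* For type I, $y_0=\zeta^{A/2}(1+O(\zeta))$ is entire in $(g,q)$, so the circuit leaves it unchanged.
* For type II, the same theory applies in the variable $c/x=g/(16\zeta)$, so the circuit replaces $y_0$ by $T^{-1}y_0$.

The Wronskian of $y_0$ and $y_\infty$ vanishes along $q=q_k(\nu,g)$. It still vanishes after $N_0$ circuits, when $q_k$ has returned to its initial value. Hence the bound solution $y=y_\infty$ satisfies

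$$T^{2N_0}y\in\mathbb C\,y\qquad\text{for all large }g. \tag{26}$$

*First case: $Ty\in\mathbb Cy$ for some large $g$.* Comparing the asymptotics on $\arg x=\pm\pi$ shows that $T$ multiplies $\varphi$ by $e^{2\pi i\nu}$, and that $x^{-\nu}\varphi$ is holomorphic and non-zero at infinity.

For type II, $\varphi$ has a non-zero limit as $x\to0$ in $|\arg x|\le\pi$. So the multiplier is $1$, and $\varphi$ is a polynomial of degree $\nu$.

For type I, $\varphi$ is holomorphic at $0$, so it is also an eigenvector of the monodromy at $x=-g$. Thus $\varphi$ is $(x+g)^e$ times an entire function, with $e\in\{0,1-B\}$. By its behaviour at infinity, the entire factor is a polynomial of degree $\nu-e$.

In each type the polynomial has $k$ positive zeros, so its degree is at least $k$.

*Second case: $y$ and $Ty$ are independent for all large $g$.* We show that this is impossible. By (26), $T^{2N_0}$ is a scalar, which must be $\pm1$. So $\operatorname{tr}T$ takes finitely many values, and by continuity it is independent of $g$.

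In the basis $(y,Ty)$, the operator $T$ and, for type I, the monodromy $T_0$ at the origin have the matrices

$$T=\begin{pmatrix}0&-1\\1&\operatorname{tr}T\end{pmatrix},\qquad T_0=\begin{pmatrix}e^{i\pi A}&S\\0&e^{-i\pi A}\end{pmatrix}.$$

The trace of the monodromy at $-1$ is

$$2\cos\pi B=\operatorname{tr}(T_0^{-1}T)=e^{i\pi A}\operatorname{tr}T-S .$$

So $S$ is constant too, and all monodromy matrices are independent of $g$.

As in the theory of isomonodromic deformations [16], put $\hat y=Ty$ and

$$Z=\frac{y\,\partial_g\hat y-\hat y\,\partial_gy}{y\,\partial_\zeta\hat y-\hat y\,\partial_\zeta y}=\frac{\partial_g(\hat y/y)}{\partial_\zeta(\hat y/y)}, \tag{27}$$

where $\partial_g$ is taken along $q=q_k(\nu,g)$ at fixed $\zeta$. A change of basis with $g$-independent coefficients leaves $Z$ unchanged. Hence $Z$ is single-valued and holomorphic away from the singular points.

On the ray $\arg\zeta=-\pi$, the leading terms of $Ty-e^{2\pi i\nu_\infty}y$ cancel. This non-zero solution is therefore recessive there. In $-\pi\le\arg\zeta\le0$, its ratio to $y$ is

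$$C(g)\,\zeta^{-2\nu_\infty}e^{g\zeta}\big(1+O(1/\zeta)\big),\qquad C(g)\ne0 .$$

The same holds for $T^{-1}y-e^{-2\pi i\nu_\infty}y$ in $0\le\arg\zeta\le\pi$. Both solutions are constant combinations of $y$ and $Ty$. Using them in (27) gives

$$Z=\zeta/g+O(1)\qquad(\zeta\to\infty\text{ in all directions}). \tag{28}$$

For type II, repeat this at the origin with $T^{\pm1}y-e^{\pm i\pi b}y$. The ratios are now $C(g)\zeta^{2-b}e^{g/(16\zeta)}(1+O(\zeta))$, so $Z=-\zeta/g+O(\zeta^2)$. Then $Z/\zeta$ is a bounded entire function with the value $-1/g$ at zero and the limit $1/g$ at infinity. This contradicts Liouville's theorem.

For type I, the exponents at $0$ are independent of $g$ and add up to $1$, and $y$ has the larger one. So (27) gives $Z=O(|\zeta\log\zeta|)$, and $Z$ is holomorphic and vanishes at $0$.

The monodromy at $-1$ is not scalar, since otherwise $y$ would be an eigenvector of $T$. It therefore has at most two eigenlines, whose coordinates are constant. The Frobenius solution with the larger exponent spans one of them, and by continuity always the same one. Taking this constant combination as a basis vector in (27), the same estimate gives $Z(-1)=0$.

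Thus $Z$ is entire. By (28) it is a polynomial of degree one, yet it has two zeros. This excludes the second case.

Conversely, if $\nu-k$ is a non-negative integer, then $q_k$ is algebraic by (5). For type I, the change $(\nu,B)\to(\nu+B-1,\,2-B)$ preserves $M$ and $\Gamma^2$, so it only shifts $q_k$ by a constant. This gives the remaining family, and we have proved the following.

**Theorem 2.** *Fix $k\ge0$ and $\nu\in\mathbb R$. For type II, the function $g\mapsto q_k(\nu,g)$ is algebraic if and only if $\nu-k$ is a non-negative integer. For type I, it is algebraic if and only if $\nu-k$ or $\nu+B-1-k$ is a non-negative integer.*

**The energies.** For a given potential, (6)–(9) make $\nu,g,m,q$ real-analytic functions of $E$, with $E<0$ in the two Coulomb-tailed models. For type II, $g=4\sqrt c$ and $m=\nu+b-1$. Put

$$\Phi(E)=q(E)-q_k\big(\nu(E),g(E)\big).$$

Its only zero is the energy $E_k$ of the state with $k$ nodes.

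By Sturm's oscillation theorem [11], the number of zeros of the solution recessive at the origin equals the number of levels below $E$. It also equals the number of $q_j$ below $q(E)$. So $\Phi$ has the sign of $E-E_k$.

Let $I$ be a compact interval of admissible energies with $E_k$ in its interior. By analyticity, $|E-E_k|^{j}\le C|\Phi(E)|$ on $I$ for some integer $j\ge1$. Define $\Phi_N$ by replacing $q_k$ with the finite sum in (24). It is continuous, and by Theorem 1 it differs from $\Phi$ on $I$ by $O(e^{-N^{\theta'}})$ for any $\theta'\in(\theta,1-p)$. This yields the following.

**Corollary.** *For each of the four potentials and all large $N$, the equation $\Phi_N(E)=0$ has a root in $I$. Every such root equals $E_k+O(e^{-N^\theta})$.*

We now write out the quantization condition of each model. In each, $q_k$ is given by (24).

### 4.1. Non-polynomial potential

For every real $\alpha$ and every $k$,

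$$E_k=\frac\alpha\beta+\sqrt2\Big(2\nu+l+\frac72\Big),$$

where $\nu$ is the unique real solution of

$$q_k\Big(\nu,\frac{\sqrt2}\beta\Big)=l+\frac32+\frac{\sqrt2(\nu+1)}\beta+\frac\alpha{2\beta^2}.$$

The plus sign in the energy agrees with Ref. [4]. The opposite sign in Eq. (34) of Ref. [3] comes from a growing exponential factor.

Here $B=2$, so Theorem 2 leaves only $\nu=k,k+1,\dots$ and $\nu=k-1$. The last value is the harmonic oscillator $\alpha=0$.

If $\alpha>0$, then $V-\alpha/\beta<r^2$, and the min–max principle gives $\nu<k-1$ for every level. Such a potential has no polynomial state, but Theorem 1 still gives all its bound states.

### 4.2. Screened Coulomb potential

The levels are

$$E_k=-\frac{(\gamma+\delta)^2}{2(\nu+l+2)^2},$$

where $\nu>-l-2$ is the unique solution of

$$q_k(\nu,g)=2l+2+g(\nu+1)+2\kappa\delta,\qquad g=-\frac{2\kappa(\gamma+\delta)}{\nu+l+2}.$$

The algebraic cases are $\nu=k,k+1,\dots$ and the unscreened case $\nu=k-1$, $\delta=0$. For $\delta>0$, the inequality $V<(\gamma+\delta)/r$ again excludes all polynomial states. The choice $\gamma=0$ gives a provably convergent counterpart of the interpolation in Ref. [10].

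### 4.3. Singular integer power potential

With $b=2+2\xi/\sqrt{2\tau}$, the levels are

$$E_k=-\frac{\lambda^2}{2(\nu+b/2)^2},$$

where $\nu>-b/2$ is the unique solution of

$$q_k(\nu,4\sqrt c)=\frac{b(b-2)}4-\frac c2-l(l+1)-2\mu,\qquad c=-\frac{4\lambda\sqrt{2\tau}}{\nu+b/2}.$$

Since $m=\nu+b-1$ is held fixed in the sum (24), its $n$-th determinant uses $b+\nu-n$ in place of $b$. The algebraic cases are exactly $\nu=k,k+1,\dots$

### 4.4. Singular anharmonic potential

With $b=2+\sigma/\sqrt{2\chi}$ and $c=2\sqrt{\omega\chi}$, the levels are

$$E_k=\sqrt{2\omega}\,(2\nu+b),$$

where $\nu$ is the unique real solution of

$$q_k(\nu,4\sqrt c)=\frac{(b-1)^2-(l+\frac12)^2}4-\frac{\varepsilon+c}2 .$$

The determinants and the algebraic cases are as in Section 4.3.

## Conclusions

The finite $sl(2)$ matrices of these four models give every bound state for every admissible choice of couplings. The energy formulas keep their quasi-exact form, with the integer $n$ replaced by a real number $\nu$. The determinant constraint is replaced by the explicit limit (24), and the wavefunctions follow from (25). At fixed $\nu$, a polynomial constraint exists only in the known cases.

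Three limits of these results should be noted. The error constants depend on $k$ and on the couplings, and have not been made explicit. The weights (23) alternate in sign, and we claim no numerical advantage over variational or continued-fraction methods. Theorem 2 keeps $\nu$ fixed, together with $A,B$ or $m$, so it does not exclude special algebraic curves along which these parameters vary.
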